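\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, latexsym}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{{\cal C}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\W}{{\cal W}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}
\newcommand{\D}{{\sf D}}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\bl}{\bullet}
\newcommand{\pn}{\par\noindent}
\newcommand{\Hom}{\mathop{\sf Hom}\nolimits}
\newcommand{\Tor}{\mathop{\sf Tor}\nolimits}
\newcommand{\Der}{\mathop{\sf Der}\nolimits}
\newcommand{\Ker}{\mathop{\sf Ker}\nolimits}
\newcommand{\Coker}{\mathop{\sf Coker}\nolimits}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Ex}[Th]{Example}

\begin{document}

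\centerline{\large\bf The cocycle problem via functor homology}

\bigskip\bigskip

{\footnotesize We compute the cohomology of commutative semigroups and of
commutative algebras, in all dimensions and characteristics, by canonical
complexes of finite type, and we find the exact number of variables which such
complexes need. Symmetric cochains do not suffice beyond dimension four.}

\bigskip

\pn {\bf Keywords:} Andr\'e-Quillen homology, commutative semigroup cohomology,
functor homology, Breen-Deligne resolution

\pn {\bf AMS classification:} 13D03, 18G25, 20M14, 20M50.

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

\pn Let $A$ be a commutative algebra and let $C$ be a commutative semigroup.
The Andr\'e-Quillen cohomology $\D^{n-1}(A,M)$ and the Grillet cohomology
$H^n(C,M)$ are defined by free simplicial resolutions. In both cases $n=1$ gives
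derivations and $n=2$ gives extensions. The {\it cocycle problem} (see \cite{G97}
and \cite{KP}) asks for a description of the kind known for groups: an
$n$-cocycle should consist of finitely many functions, subject to finitely many
universal identities.

In characteristic zero the Harrison complex is an answer. This is due to Barr
\cite{Barr} and Quillen \cite{Q} for algebras, and to Kurdiani and Pirashvili
\cite{KP} for monoids. Over the integers Grillet \cite{G97}, \cite{G20} found
symmetry conditions on cochains which give $H^n(C,M)$ for $n\leq 4$, and the
higher dimensions were left open (see \cite{G22}). His complex is the beginning
of a divided power correction of the Harrison complex suggested by Barr. By an
example of Andr\'e, that particular correction fails in dimension five (see
\cite{AKM} and \cite{An}).

For a prime $p$ we put
$$\nu_p(n):=\max_{e\geq 0}\ p^e\bigl(n-(2p-1)e\bigr),\qquad \nu:=\nu_2 .$$
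Thus $\nu(1),\nu(2),\ldots$ is the sequence
$1,2,3,4,5,6,8,10,12,16,20,24,32,\ldots$ Our main result (Theorem \ref{main})
solves the cocycle problem over the integers, in all dimensions, for semigroups
and for algebras. An $n$-cochain is a finite family of functions of at most
$\nu(n)$ variables, counted with multiplicity. This bound is attained, and the
exact bound for algebras of characteristic $p$ is $\nu_p(n)$. We also prove that
no choice of symmetry conditions continues Grillet's complex to dimension five
(Theorem \ref{sym}). For an abelian group our complex is a Breen-Deligne
resolution (Corollary \ref{BD}). Deligne's existence proof (see \cite{Sch}) does
not exhibit such a resolution, while ours is obtained without choices, by taking
kernels of integer matrices of prescribed size.

The method comes from \cite{P}, where Andr\'e-Quillen homology is obtained by
deriving a functor $\pi_0$ on $\Gamma$-modules relative to the Young subgroups.
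There one resolves the $\Gamma$-module of an algebra. We resolve instead $\pi_0$
itself, once for all algebras, as a functor on the relative projective objects.
The sizes of the partitions in this resolution are controlled by the homology of
square zero algebras. That homology was computed by Goerss \cite{Go} for $p=2$
and by Arone and Brantner \cite{AB} for all $p$. The numbers $\nu_p(n)$ can be
extracted from their bases, but we give a short direct argument.

\section{A class of finite resolutions}

\pn All partitions $\la=(\la_1,\ldots,\la_k)$ are nonempty. We write $s(\la)$
for the sum of the parts and $\Sigma(\la)\subset\Sigma_{s(\la)}$ for the Young
subgroup. Let $\C$ be a preadditive category whose objects are the partitions. We
assume that each group $\C(\la,\mu)$ is free of finite rank, and is zero if
$s(\la)>s(\mu)$. Left and right $\C$-modules are the covariant and contravariant
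additive functors to abelian groups. The representable module $\C(\la,-)$ is
projective and $G\ot_\C\C(\la,-)=G(\la)$. Resolutions of left modules will be
numbered from $1$, so that $H_n(G\ot_\C P_*)=\Tor^\C_{n-1}(G,Z)$ for a projective
resolution $P_*\to Z$.

The values of $\C(-,\mu)$ on the partitions with $s(\la)<s(\mu)$ form a
submodule. Let $G^\mu$ be the quotient. Thus $G^\mu(\la)=\C(\la,\mu)$ if
$s(\la)=s(\mu)$, and $G^\mu(\la)=0$ otherwise. For a left module $Z$ the group
$G^\mu\ot_\C Z$ is the quotient of $Z(\mu)$ by the images of all $Z(\la)$ with
$s(\la)<s(\mu)$.

Assume that the values of $Z$ are free of finite rank. We put $Z_1:=Z$ and
\begin{equation}\label{rec}
P_n:=\bigoplus_{s(\la)\leq\nu(n)}Z_n(\la)\ot\C(\la,-),\qquad
Z_{n+1}:=\Ker(P_n\to Z_n),
\end{equation}
where $P_n\to Z_n$ is the evaluation. All the groups $Z_n(\la)$ are free of
finite rank. Hence $P_*$ is a complex of finite sums of representable modules.

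\begin{Le}\label{finite}
If $\Tor^\C_{n-1}(G^\mu,Z)=0$ whenever $s(\mu)>\nu(n)$, then $P_*$ is a
resolution of $Z$.
\end{Le}

\pn {\it Proof}. We show by induction on $n$ that $P_n\to Z_n$ is onto. It is
onto at $\mu$ if $s(\mu)\leq\nu(n)$. Let $s(\mu)>\nu(n)$. Since $\nu$ is
increasing, $G^\mu\ot_\C P_j=0$ for $j<n$. The exact sequence
$$0\to Z_n\to P_{n-1}\to\cdots\to P_1\to Z\to 0$$
therefore gives $G^\mu\ot_\C Z_n\cong\Tor^\C_{n-1}(G^\mu,Z)=0$. So $Z_n(\mu)$ is
spanned by images from smaller partitions, and one concludes by induction on
$s(\mu)$. \qed

\medskip
We need two such categories. The first one is taken from \cite{P}. Let $\Gamma$
be the category of the pointed sets $[m]=\{0,\ldots,m\}$. A {\it $\Gamma$-module}
is a covariant functor $F$ from $\Gamma$ to abelian groups, and
$$\pi_0(F):=\Coker\bigl(d_0-d_1+d_2:F([2])\to F([1])\bigr),$$
where $d_0,d_2$ come from the two projections and $d_1$ from the folding map. Let
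$\bG([m])$ be the free abelian group on $[m]$ modulo the base point. For
$s(\la)=n$ we put
$$\bG(\la):=(\bG^{\ot n})_{\Sigma(\la)}
 =S^{\la_1}\bG\ot\cdots\ot S^{\la_k}\bG .$$
These are the reduced summands of the relative projectives of \cite{P}. By the
Yoneda lemma
$$F_\la:=\Hom(\bG(\la),F)\cong\bar F(n)^{\Sigma(\la)},$$
where $\bar F(n)$ is the quotient of $F([n])$ by the images of $F([n-1])$ under
all injections. We define $\Y(\la,\mu):=\Hom(\bG(\la),\bG(\mu))$. If $\mu$ has
$l$ parts and $F=\bG(\mu)$, then $\Sigma_n$ permutes a basis of $\bar F(n)$. This
basis consists of the $l\times n$ matrices of nonnegative integers with row sums
$\mu_1,\ldots,\mu_l$ and without zero columns. So $\Y$ satisfies our assumptions.
Each $\Gamma$-module $F$ gives a right $\Y$-module $\la\mapsto F_\la$, denoted by
the same letter. The functor $\pi_0$ gives a left $\Y$-module, whose value is
$\Z$ at $(1)$ and zero elsewhere (apply the formula for $\pi_0(\cL)$ in Section 3
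to a polynomial ring). There is a natural map $F\ot_\Y\pi_0\to\pi_0(F)$.

\medskip
The second category is the analogue for semigroups. For a $k$-tuple $a$ of
elements of a commutative semigroup we write
$a^\la:=a_1^{\la_1}\cdots a_k^{\la_k}$. Let $\la$ have $k$ parts and let $\mu$
have $l$ parts. Then $\W(\la,\mu)$ is the free abelian group on the $k$-tuples
$u$ of nonconstant monomials in $x_1,\ldots,x_l$ such that $u^\la$ divides
$x^\mu$. Composition is substitution. The left modules $T_n:=\W((1^n),-)$ form a
complex under the Hochschild boundary
\begin{eqnarray*}
\partial(u_1,\ldots,u_n)&=&(u_2,\ldots,u_n)
+\sum_{i=1}^{n-1}(-1)^i(u_1,\ldots,u_iu_{i+1},\ldots,u_n)\\
&&{}+(-1)^n(u_1,\ldots,u_{n-1}).
\end{eqnarray*}
We put $\Omega:=\Coker(T_2\to T_1)$. The group $\Omega(\mu)$ is free on
$x_1,\ldots,x_l$.

\section{Definition of the homology theories and the functors $\cL$ and $\cG$}

\pn Let $K$ be a commutative ring, $A$ a commutative $K$-algebra and $M$ an
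$A$-module. Choose a simplicial resolution $R_\bl\to A$ by polynomial algebras.
The {\it cotangent complex} of $A$ is $\Omega^1_{R_\bl}\ot_{R_\bl}A$. Its
homology and cohomology with coefficients in $M$ are $\D_*(A,M)$ and $\D^*(A,M)$.

The $\Gamma$-module $\cL(A,M)$ sends $[m]$ to $M\ot_KA^{\ot m}$, and a pointed
map acts by multiplying the factors in each fibre. From the definition of
$\pi_0$ one gets $\pi_0(\cL(A,M))=\Omega^1_A\ot_AM$. We assume from now on that
$K\subset A$ and that $\bar A:=A/K$ is projective over $K$. Let
$D^\la(\bar A):=(\bar A^{\ot s(\la)})^{\Sigma(\la)}$ be the tensor product of
divided powers. If $M$ is projective over $K$, then
$$\cL(A,M)_\la=M\ot_KD^\la(\bar A).$$
The next lemma is the theorem of \cite{P} in the form which we need.

\begin{Le}\label{alg}
Let $P_*$ be any resolution of the $\Y$-module $\pi_0$ by sums of representable
modules, and let $M$ be projective over $K$. Then $\cL(A,M)\ot_\Y P_*$ is
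naturally quasi-isomorphic to $\Omega^1_{R_\bl}\ot_{R_\bl}M$, with degrees raised
by one.
\end{Le}

\pn {\it Proof}. First let $A=K[X]$ be a polynomial algebra. For $x\in X$ let
$y_{x,i}$ be $x$ placed in the $i$-th factor minus $x$ acting on $M$. Then
$\cL(A,M)([m])$ consists of the polynomials in the $y_{x,i}$, $1\leq i\leq m$,
with coefficients in $M$. A pointed map $f$ sends $y_{x,i}$ to $y_{x,f(i)}$, where
$y_{x,0}=0$. Hence $\cL(A,M)$ is a sum of the constant functor $M$ and of functors
$M\ot_\Z\bG(\mu)$. The constant functor gives the zero $\Y$-module. The other
summands give $M\ot\Y(-,\mu)$, because invariants of permutation modules commute
with tensoring by $M$. They contribute the complexes $M\ot P_*(\mu)$. Now
$P_*(\mu)$ is a resolution of the free abelian group $\pi_0(\bG(\mu))$ by free
abelian groups. Thus $\cL(A,M)\ot_\Y P_*\to\Omega^1_A\ot_AM$ is a resolution.

In general, $\bar R_\bl\to\bar A$ is a weak equivalence of projective simplicial
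$K$-modules, hence a homotopy equivalence. The same is then true of
$M\ot D^\la(\bar R_\bl)\to M\ot D^\la(\bar A)$. So the total complex of
$\cL(R_\bl,M)\ot_\Y P_*$ maps by quasi-isomorphisms to both complexes in the
statement. \qed

\medskip
Let $C$ be a commutative semigroup and let $C^1$ be $C$ with an identity
adjoined. A {\it left $C$-module} $M$ consists of abelian groups $M(g)$, $g\in C$,
and of maps $c_*:M(g)\to M(cg)$, $c\in C^1$, with $1_*={\rm id}$ and
$(cc')_*=c_*c'_*$. Right modules $N$ have maps in the opposite direction. A
derivation is a family $f(a)\in M(a)$ with $f(ab)=a_*f(b)+b_*f(a)$. Derivations
are represented by a left module $\Omega_C$, which is projective if $C$ is free.
For a free simplicial resolution $R_\bl\to C$ one puts (see \cite{G22},
\cite{KP})
$$H^n(C,M):=H^{n-1}(\Der(R_\bl,M)),\qquad
H_n(C,N):=H_{n-1}(N\ot_{R_\bl}\Omega_{R_\bl}).$$
We define a left and a right $\W$-module by
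$$\cF(C,M)(\la):=\prod_{a\in C^k}M(a^\la),\qquad
\cG(C,N)(\la):=\bigoplus_{a\in C^k}N(a^\la).$$
If $u:\la\to\mu$ and $u^\la c=x^\mu$, then $(uf)(b)=c(b)_*f(u(b))$. The action
on $\cG$ is given by the dual formula.

\begin{Le}\label{semi}
Let $P_*$ be any resolution of the $\W$-module $\Omega$ by sums of representable
modules. Then there are natural isomorphisms
$$H^n(\Hom_\W(P_*,\cF(C,M)))\cong H^n(C,M),\qquad
H_n(\cG(C,N)\ot_\W P_*)\cong H_n(C,N).$$
\end{Le}

\pn {\it Proof}. For $g\in C$ let $N_g$ be the right module such that $N_g(h)$ is
free on $\{c\in C^1\mid hc=g\}$. Then $g\mapsto\cG(C,N_g)\ot_\W P_*$ is a complex
$X_*$ of projective left $C$-modules. The presentation of $\Omega$ gives an
augmentation $X_*\to\Omega_C$. The complexes in the statement are
$\Hom_C(X_*,M)$ and $N\ot_CX_*$.

If $C$ is free, then $\cG(C,N_g)\cong\W(-,\mu)$, where $\mu$ is formed by the
exponents of $g$. So $X_*$ is a projective resolution of the projective module
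$\Omega_C$, and the lemma follows. In general the fibres of $R_\bl^k\to C^k$ are
contractible. Hence $\cF(R_\bl,M)$ and $\cG(R_\bl,N)$ are resolutions of
$\cF(C,M)$ and $\cG(C,N)$, and one finishes with the two double complexes. \qed

\medskip
Let $V$ be the free abelian group on $X=\{x_1,\ldots,x_l\}$ and let
$B:=\Z\oplus V$, with $V^2=0$. This ring is multigraded. We refer to the total
degree as the {\it weight}. Write $\Phi Y$ for the set of nonconstant monomials
on a set $Y$. The symmetric algebra cotriple gives a multigraded resolution
$R_\bl\to B$, in which $R_i$ is the polynomial ring on $\Phi^iX$. The
augmentation ideal of $R_i$ has the basis $\Phi^{i+1}X$. Faces and degeneracies
send basis elements to basis elements or to zero. By the extra degeneracy,
$\Phi^{\bl+1}X\sqcup\{0\}\to X\sqcup\{0\}$ is a homotopy equivalence of
multigraded pointed simplicial sets.

\begin{Le}\label{layer}
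If $\mu$ has $l$ parts, then
$$\Tor_i^\Y(G^\mu,\pi_0)\cong\D_i(B,\Z)_\mu\cong\Tor_i^\W(G^\mu,\Omega).$$
These groups vanish for $i\geq s(\mu)$.
\end{Le}

\pn {\it Proof}. The part of multidegree $\mu$ in $\cL(\Z[X],\Z)$ is $\bG(\mu)$.
So the projection $\Z[X]\to B$ induces a map $\Y(\la,\mu)\to D^\la(V)_\mu$. It is
bijective if $s(\la)=s(\mu)$, and otherwise its target is zero. Thus
$G^\mu=\cL(B,\Z)_\mu$, and the first isomorphism follows from Lemma \ref{alg}.

For the second one, let $G_i(\la)$ be the free abelian group on the tuples $a$ in
$\Phi^{i+1}X$ such that $a^\la$ has multidegree $\mu$. These groups form a
simplicial right $\W$-module, a tuple with a zero entry being read as zero. By
the above homotopy equivalence, $G_\bl$ is a resolution of $G^\mu$. Moreover
$G_i=\cG(\Phi^{i+1}X,N)$, where $N$ is $\Z$ on the elements of multidegree $\mu$
and zero elsewhere. The semigroup $\Phi^{i+1}X$ is free. So by Lemma \ref{semi}
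the complex $G_i\ot_\W P_*$ is a resolution of $(\Omega^1_{R_i}\ot_{R_i}\Z)_\mu$,
and the isomorphism follows.

An element of $\Phi^iX$ of weight $s$ is a rooted tree with $i$ levels above the
root and with $s$ labelled leaves. It is nondegenerate only if the number of
vertices grows at each level. This forces $i<s$. \qed

\section{Weights in Andr\'e-Quillen homology}

\pn We put $\varphi_e(n):=p^e(n-(2p-1)e)$, so that $\nu_p=\max_e\varphi_e$.

\begin{Le}\label{num}
{\rm i)} The function $\nu_p$ is strictly increasing. If $\nu_p(n)>n$, then
$d:=n-2p+1$ is at least $3$ and $\nu_p(n)=p\,\nu_p(d)$.

{\rm ii)} One has $\nu(3e+d)=2^ed$ for $d=3,4,5$ and $e\geq0$.

{\rm iii)} One has $\nu_p\leq\nu$ for all $p$.
\end{Le}

\pn {\it Proof}. Each $\varphi_e$ is strictly increasing, and
$\nu_p(n)=\max(n,p\,\nu_p(d))$. If $d\leq2$, then $\nu_p(d)=d$ and $pd\leq n$.
This gives i), and the same recurrence gives ii). By ii), for $d\geq3$ one has
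$\nu(d+3)=2\nu(d)$ and $\nu(d+2)\geq\frac32\nu(d)$. Hence
$$\nu(d+2p-1)\geq 2(3/2)^{p-2}\nu(d)\geq p\,\nu(d),$$
and iii) follows from i) by induction. \qed

\medskip
Let $K(d)$ be a simplicial $\F_p$-vector space whose only homotopy group is
$\F_p$ in degree $d\geq1$. We use two classical facts on symmetric powers.

\smallskip
\pn (a) One has $\pi_mS^rK(d)=0$ for $m<d+2r-2$. For $d\geq2$ this is Satz 12.1 of
\cite{DP}. For $d=1$ and $r\geq2$ all homotopy groups vanish, since
$\Lambda^r\F_p=0$.

\smallskip
\pn (b) One has $\pi_{d+2p-2}S^pK(d)\neq0$ for $d\geq3$. This is the class dual to
the first Steenrod power ($Sq^2$ if $p=2$) of the fundamental class of the
Eilenberg-Mac Lane space $K(\Z,d)$; see \cite{Ca} and \cite{Na}.

\smallskip
Consider the diagonal of the simplicial bar construction of $R_\bl\ot\F_p$. In
each degree it is a polynomial algebra. Let $I$ be its augmentation ideal and
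let $L:=I/I^2$. We denote the part of weight $w$ by $(w)$. As in Quillen's
spectral sequence \cite{Q}, one has
$$I^r/I^{r+1}=S^rL,\qquad \pi_nL=\D_{n-1}(B\ot\F_p,\F_p),\qquad
\pi_nI=V^{\ot n}\ot\F_p\quad(n\geq1),$$
and $\pi_0I=\pi_0L=0$. The group $\pi_nI$ has weight $n$. In each weight the
filtration by powers of $I$ is finite.

\begin{Pro}\label{weights}
{\rm i)} If $\pi_nL(w)\neq0$, then $w\leq\nu_p(n)$.

{\rm ii)} If $l\geq2$, then $\pi_nL(\nu_p(n))\neq0$ for all $n\geq1$.

{\rm iii)} If $l\geq2$ and $p=2$, then $\pi_6I(6)\to\pi_6L(6)$ is not onto.
\end{Pro}

\pn {\it Proof}. We prove i) by induction on $w$. Assuming it in weights less than
$w$, we first show the following for $r\geq2$.

\smallskip
\pn $(*)$ {\it If $\pi_mS^rL(w)\neq0$, then $w\leq\nu_p(m+1)$. If moreover $r<p$,
then $w\leq m$ or $w<\nu_p(m)$.}

\smallskip
The graded simplicial vector space $L$ is homotopy equivalent to a sum of objects
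$K(d)$, each lying in a single weight. Any symmetric power is a retract of a
tensor product of functors $S^{p^j}$: write the exponent in base $p$, and note
that the corresponding multinomial coefficient is prime to $p$. By the K\"unneth
theorem and (a) there are therefore integers $j_i,d_i,m_i,w_i$ such that
$$\sum p^{j_i}=r,\qquad \sum m_i=m,\qquad \sum p^{j_i}w_i=w,$$
$$\pi_{d_i}L(w_i)\neq0,\qquad m_i\geq d_i+2p^{j_i}-2 .$$
Since $r\geq2$, we have $w_i<w$. So $w_i\leq\varphi_{e_i}(d_i)$ for some $e_i$. Put
$f_i:=e_i+j_i$ and $v_i:=p^{j_i}w_i$. If $j_i=0$, then $v_i\leq\varphi_{f_i}(m_i)$.
If $j_i\geq1$, then $2p^{j_i}-1\geq(2p-1)j_i$, and hence
$v_i\leq\varphi_{f_i}(m_i+1)$. In both cases $v_i\leq p^{f_i}m_i$, with strict
inequality if $f_i\geq1$. Number the factors so that $f:=f_1$ is the largest of
the $f_i$. Then
$$w\leq\varphi_f(m_1+1)+p^f\sum_{i>1}m_i=\varphi_f(m+1)\leq\nu_p(m+1).$$
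If $r<p$, then all $j_i$ are zero and there are at least two factors. For $f=0$
we get $w\leq m$. For $f\geq1$ we have $v_i<p^fm_i$ for all $i$, and so
$w<\varphi_f(m)$. This proves $(*)$.

If $w>\nu_p(n)$, then $w\neq n$, and by $(*)$ both outer terms of the exact
sequence
\begin{equation}\label{les}
\pi_nI(w)\to\pi_nL(w)\to\pi_{n-1}I^2(w)
\end{equation}
vanish. Hence i) holds, and $(*)$ holds for all $w$.

We prove ii) by induction on $n$. Rationally, $\D_{n-1}(B,\Z)$ has weight $n$ and
is dual to the $n$-th component of a free graded Lie algebra on $l$ odd
generators. It is nonzero for $l\geq2$. By universal coefficients
$\pi_nL(n)\neq0$, which settles the case $\nu_p(n)=n$.

Now let $w=\nu_p(n)>n$ and $d=n-2p+1$. By Lemma \ref{num} and the induction
hypothesis, $d\geq3$ and $\pi_dL(w/p)\neq0$. By (b) we get
$\pi_{n-1}S^pL(w)\neq0$. Since $w>\nu_p(n-1)$, the first half of $(*)$ gives
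$\pi_{n-2}I^{p+1}(w)=0$. Therefore $\pi_{n-1}I^p(w)\neq0$. The second half gives
$\pi_n(I^2/I^p)(w)=0$, and therefore $\pi_{n-1}I^2(w)\neq0$. The last map in
(\ref{les}) is onto because $\pi_{n-1}I(w)=0$. Thus $\pi_nL(w)\neq0$.

For iii) we repeat the last paragraph with $p=2$, $d=3$ and $n=w=6$. It applies
because $\pi_3L(3)\neq0$ and $6>\nu(5)$. So the last map in (\ref{les}) is
nonzero. \qed

\begin{Co}\label{int}
{\rm i)} The group $\D_{n-1}(B,\Z)$ vanishes in weights greater than $\nu(n)$. Its
localization at $p$ vanishes in weights greater than $\nu_p(n)$.

{\rm ii)} Let $l\geq2$. Projection of the bar complex of $R_\bl$ onto the
indecomposables of $R_\bl$ induces a map $V^{\ot6}=\Tor_6^B(\Z,\Z)\to\D_5(B,\Z)(6)$
which is not onto.
\end{Co}

\pn {\it Proof}. In each weight the groups $\D_*(B,\Z)$ are the homology of a
complex of free abelian groups of finite rank. So i) follows from the proposition,
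Lemma \ref{num} and universal coefficients. In particular $\D_4(B,\Z)(6)=0$. Hence
the reduction modulo $2$ of the map in ii) is $\pi_6I(6)\to\pi_6L(6)$. \qed

\section{Cocycles}

\pn Let $E_n(\la)$ and $E'_n(\la)$ be the groups $Z_n(\la)$ given by the recursion
(\ref{rec}) for the $\Y$-module $\pi_0$ and for the $\W$-module $\Omega$
respectively. They are free abelian groups of finite rank, which depend only on
$n$ and $\la$. We can now state the main result.

\begin{Th}\label{main}
{\rm i)} Let $K\subset A$ be commutative rings with $\bar A=A/K$ projective over
$K$. The cotangent complex of $A$ is naturally quasi-isomorphic to a complex whose
term of degree $n-1$ is
$$\bigoplus_{s(\la)\leq\nu(n)}E_n(\la)\ot_\Z A\ot_KD^\la(\bar A).$$
Hence for any $A$-module $M$ the group $\D^{n-1}(A,M)$ is the $n$-th cohomology
group of a complex with terms
$$\bigoplus_{s(\la)\leq\nu(n)}\Hom_K(E_n(\la)\ot_\Z D^\la(\bar A),M).$$
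If $K$ is a $\Z_{(p)}$-algebra, there are such complexes with $\nu_p$ in place of
$\nu$.

\smallskip
{\rm ii)} For any commutative semigroup $C$ and any $C$-module $M$, the group
$H^n(C,M)$ is naturally the $n$-th cohomology group of a complex with terms
$$\bigoplus_{s(\la)\leq\nu(n)}\Hom\Bigl(E'_n(\la),\prod_{a\in C^k}M(a^\la)\Bigr),$$
where $k$ is the number of parts of $\la$.

\smallskip
{\rm iii)} These bounds are exact. Any resolution of $\pi_0$ or of $\Omega$ by sums
of representable modules involves in degree $n$ a partition with $s(\la)=\nu(n)$.
Moreover, let $K$ be an infinite field of characteristic $p$. If the functor
$A\mapsto\D_{n-1}(A,K)$ on augmented $K$-algebras is a subquotient of a sum of
functors $A^{\ot s}$ with $s\leq N$, then $N\geq\nu_p(n)$.
\end{Th}

\pn {\it Proof}. By Lemma \ref{layer} and Corollary \ref{int}, the hypothesis of
Lemma \ref{finite} holds for $\pi_0$ and for $\Omega$. So in both cases (\ref{rec})
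is a resolution, and ii) follows from Lemma \ref{semi}. The first claim of i) is
Lemma \ref{alg} with $M=A$. Both complexes there consist of projective
$A$-modules, so they are homotopy equivalent and one may apply $\Hom_A(-,M)$. If
$K$ is a $\Z_{(p)}$-algebra, we run (\ref{rec}) over $\Y\ot\Z_{(p)}$ with the
function $\nu_p$. The same arguments then apply, by the second half of Corollary
\ref{int} i).

Let $P_*$ be a resolution as in iii). The complex $G^\mu\ot P_*$ consists of free
abelian groups, and Lemma \ref{layer} gives its homology. By Proposition
\ref{weights} ii), its $n$-th homology modulo $2$ is nonzero for some $\mu$ with
$s(\mu)=\nu(n)$. So $G^\mu\ot P_n\neq0$, which is the first claim.

For the last claim take $A=B\ot K$ with $l=2$, and let $c\in K^\times$ act on
$V\ot K$ by multiplication. Only the characters $c^j$ with $j\leq s$ occur in
$A^{\ot s}$. By Proposition \ref{weights} ii), the character $c^{\nu_p(n)}$ occurs
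in $\D_{n-1}(A,K)$. The characters $c^j$ are distinct because $K$ is infinite.
\qed

\medskip
The coboundary in ii) can be read off from (\ref{rec}). An element
$z\in E'_{n+1}(\mu)$ is by definition a finite sum $\sum_jz_j\ot u_j$, where
$z_j\in E'_n(\la^{(j)})$ and $u_j:\la^{(j)}\to\mu$ is a tuple of monomials. If
$u_j^{\la^{(j)}}c_j=x^\mu$, then
$$(\delta f)(z;b)=\sum_jc_j(b)_*f(z_j;u_j(b)).$$
So the cocycles are defined by finitely many universal identities.

\begin{Ex}
{\rm The groups $E'_2((1,1))$ and $E'_2((2))$ are generated by
$(x_1x_2)-(x_1)-(x_2)$ and by $(x_1^2)-2(x_1)$. A $2$-cochain is therefore a pair
of functions $f(a,b)\in M(ab)$ and $g(a)\in M(a^2)$. The cocycle identities
with $s(\mu)=2$ are $f(a,b)=f(b,a)$ and $f(a,a)=g(a)$, and the usual associativity
condition appears at $\mu=(1,1,1)$.}
\end{Ex}

\begin{Co}\label{BD}
Every abelian group $A$ has a functorial resolution whose term of degree $n-1$ is
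$$\bigoplus_{s(\la)\leq\nu(n)}E'_n(\la)\ot\Z[A^k],$$
where $k$ is the number of parts of $\la$. The differential on this term is an
integral combination of maps given by matrices with entries between $0$ and
$\nu(n)$.
\end{Co}

\pn {\it Proof}. Regard $A$ as a semigroup and let $N$ be the constant module
$\Z$. The complex in question is $\cG(A,N)\ot_\W P_*$, with degrees lowered by one.
If $R_\bl$ is a free resolution of this semigroup, then $\Z[R^1_\bl]$ is a free
resolution of the ring $\Z[A^1]\cong\Z\times\Z[A]$, where $A^1$ is $A$ with a new
identity adjoined. So by Lemma \ref{semi} the homology is $\D_*(\Z[A],\Z)$. Let
$F_\bl\to A$ be a simplicial resolution by free abelian groups. Then $\Z[F_\bl]$
resolves $\Z[A]$ by localizations of polynomial rings. Hence
$\D_*(\Z[A],\Z)=\pi_*F_\bl$, which is $A$ in degree zero. \qed

\medskip
It remains to show that a single function does not suffice. An {\it identity of
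order $n$} is an integral combination $\sum r_vv$ of words of length $n$ which are
rearrangements of each other; letters may be repeated. A cochain
$f\in\prod_{a\in C^n}M(a_1\cdots a_n)$ {\it satisfies} it if $\sum r_vf(v)=0$ for
all substitutions of elements of $C$ for the letters. Grillet's conditions, such
as $f(a,b,a)=0$ and $f(a,b,c)+f(b,c,a)+f(c,a,b)=0$, are of this kind.

Fix any set of identities of orders $n\leq5$, and let ${\sf S}^n$ be the group of
$n$-cochains which satisfy those of order $n$. Assume that the Hochschild
coboundary $\delta$ always maps ${\sf S}^n$ to ${\sf S}^{n+1}$ for $n\leq4$. We put
${\sf S}^0:=0$ and
$$H^n_{\sf S}(C,M):=({\sf S}^n\cap\Ker\delta)/\delta{\sf S}^{n-1},\qquad
1\leq n\leq5 .$$

\begin{Th}\label{sym}
For any such set of identities there are a finitely generated free commutative
semigroup $C$, a $C$-module $M$ and an integer $n\leq5$ such that
$H^n_{\sf S}(C,M)$ and $H^n(C,M)$ are not isomorphic.
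\end{Th}

\pn {\it Proof}. Let $\mu$ have $l$ parts, with $s(\mu)\leq6$, and let $C$ be free
on $x_1,\ldots,x_l$. Let $\cG_\mu:=\cG(C,N)$, where $N$ is $\Z$ at $x^\mu$ and zero
elsewhere. Thus $\cG_\mu(\la)$ is free on the tuples with $a^\la=x^\mu$. We filter
$\cG_\mu$ by the size of $\la$. The quotient of size $s$ is
$\bigoplus_\kappa G^{\rho(\kappa)}$. Here $\kappa$ runs over the multisets of $s$
nonconstant monomials with product $x^\mu$, and $\rho(\kappa)$ is the partition
formed by the multiplicities in $\kappa$.

Let $P_*$ be our resolution of $\Omega$, and choose a chain map $h:T_*\to P_*$ over
$\Omega$. Let $s(\rho)=s\leq6$. The complex $G^\rho\ot_\W T_*$ is the group
$T(\rho):=(V^{\ot s})_\rho$ placed in degree $s$. Since $\nu(n)=n$ for $n\leq6$,
Lemma \ref{layer} and Corollary \ref{int} show that the homology of
$G^\rho\ot_\W P_*$ also lies in degree $s$. Call it $Q(\rho)$. The first pages of
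the spectral sequences of $\cG_\mu\ot_\W T_*$ and of $\cG_\mu\ot_\W P_*$ are
therefore complexes
$$T_s\langle\mu\rangle=\bigoplus_\kappa T(\rho(\kappa)),\qquad
Q_s\langle\mu\rangle=\bigoplus_\kappa Q(\rho(\kappa)),$$
and both spectral sequences degenerate at the second page. The first complex is
$\cG_\mu\ot_\W T_*$ itself. The second one is exact for $s(\mu)\geq2$, by Lemma
\ref{semi}. The map $h$ induces a chain map between them, which is a sum of maps
$h_\rho:T(\rho)\to Q(\rho)$.

To identify $h_\rho$, replace $G^\rho$ by the resolution $G_\bl$ from the proof of
Lemma \ref{layer}. Then $G_\bl\ot_\W T_*$ is the part of multidegree $\rho$ in the
normalized bar complex of $R_\bl$. Its map to $G_\bl\ot_\W\Omega$ is the projection
onto the indecomposables. So by Corollary \ref{int} ii) there is a partition
$\rho$ of $6$ for which $h_\rho$ is not onto.

Now suppose that the theorem is false for some set of identities. Let $M$ be
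$\Q/\Z$ at $x^\mu$ and zero elsewhere. For $s\leq5$ the group ${\sf S}^s$ is the
Pontryagin dual of
$${\sf S}_s\langle\mu\rangle:=\bigoplus_\kappa T(\rho(\kappa))/J(\rho(\kappa)).$$
Here $J(\rho)\subset T(\rho)$ is spanned by the substitution instances of the
identities, and it depends only on $\rho$. Together with
${\sf S}_6\langle\mu\rangle:=T_6\langle\mu\rangle$ these groups form a complex. For
$\mu=(1)$ we have $H^1(C,M)=\Q/\Z$, which forces $J((1))=0$. For $s(\mu)\geq2$ all
the groups $H^n(C,M)$ vanish, so ${\sf S}_*\langle\mu\rangle$ is exact in degrees
$\leq5$.

We show by induction on $s=s(\rho)\leq6$ that $h_\rho$ is onto, and that its kernel
is $J(\rho)$ if $s\leq5$. For $s=1$ this is clear. Let $s\geq2$ and take
$\mu=\rho$. By induction $h$ identifies ${\sf S}_j\langle\rho\rangle$ with
$Q_j\langle\rho\rangle$ for $j<s$. Both complexes vanish above degree $s$. Since
$Q_*\langle\rho\rangle$ is exact, $Q(\rho)$ is the group of cycles of degree $s-1$,
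and $h_\rho$ is the boundary map from $T(\rho)$ to this group. Exactness of
${\sf S}_*\langle\rho\rangle$ in degree $s-1$ says that $h_\rho$ is onto. For
$s\leq5$, exactness in degree $s$ says that its kernel is $J(\rho)$. This completes
the induction, and the case $s=6$ is a contradiction. \qed

\medskip
Thus Grillet's results for $n\leq4$ are best possible. The obstruction, a class of
degree $5$ in $S^2K(3)$, is the one behind Andr\'e's example. The last induction
follows Grillet's idea that the symmetry conditions in each dimension are
inherited from the previous one \cite{G22}.

\bigskip
\pn {\bf Remarks}. i) The proof of Proposition \ref{weights} i) uses only that
$\Tor_n$ has weight $n$. Hence $\D_{n-1}(A,K)$ vanishes in weights greater than
$\nu_p(n)$ for every commutative Koszul algebra $A$ over a field $K$ of
characteristic $p$. In characteristic zero it has weight $n$, and the algebra
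$B\ot K$ shows that no linear bound holds in characteristic $p$.

\smallskip
ii) The complexes of Theorem \ref{main} are given by the recursion (\ref{rec}),
and we have no closed formula for them. They are optimal in the number of
variables, but the ranks of $E_n(\la)$ and $E'_n(\la)$ are not minimal.

\end{document}
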